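\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\eps}{\varepsilon}

\title{Common Learning with Arbitrary Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who accumulate correlated private signals can all learn the state without its becoming approximate common knowledge. This is known to be impossible when signals take finitely many values, and possible otherwise. We give a characterization for two agents and arbitrary signal spaces. Individual learning of a state implies common learning, whatever the signal distributions in the other states, if and only if the one-period signal distribution in that state has two properties. Its maximal correlation, given public information, must be less than one. It must also have bounded contagion: a set of types can infect only a proportionally larger set. On finite networks along which iterated expectations mix, bounded contagion characterizes network common learning in the same sense.
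\end{abstract}

\section{Introduction}

Whether a group can act together depends on what its members believe about one another's beliefs. In the electronic mail game and in global games, players who are nearly certain that a joint venture is profitable may still decline it, because doubt at a remote level of the belief hierarchy works its way down \citep{rubinstein,cvd}. \citet*{cems} asked whether repeated observation removes such doubt. They showed that when signals take finitely many values, individual learning implies \emph{common learning}: the state becomes approximate common knowledge. They also showed by example that this can fail with countably many values. \citet*{rtz} study a network version of common learning, and end their paper by singling out infinitely many signals as a case that is poorly understood, both on networks and in the original setting.

We take up this case. In each period, each agent receives a signal from an arbitrary space. Signals are independent over time given the state, but may be correlated across agents in any way. We fix the joint distribution $\pi$ of one period's signals in a favorable state $H$. In the other states the signal distributions are unrestricted, and may change from period to period. For which $\pi$ does individual learning of $H$ always lead to common learning of $H$?

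For two agents we give a complete answer (Theorem~\ref{thm:characterization}). There are exactly two obstructions, and both can be read off a single period.

The first is \emph{unbounded contagion}. Start from a set of types. Add every type who assigns probability more than $\delta$ to the other agent's type being in the set, and repeat. Contagion is bounded if, for each $\delta$, this procedure multiplies the probability of the set by at most a constant. In the electronic mail game it is unbounded.

The second is \emph{nearly public information}: each agent has a statistic, with no public component, such that the two statistics are as close to perfectly correlated as one wishes. That is, the maximal correlation of the signals given public information is one. This can occur when a single period exhibits no contagion to speak of, and it is then repetition that creates the infection. Each level of the belief hierarchy can shift a sample average slightly, and the shifts add up faster than they are forgotten. The mechanism resembles the one by which \citet{rtz} rule out coordination on the line.

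The main work is to show that nothing else can go wrong. With infinitely many signal values, a large sample typically contains rare observations, and a few of these can dominate an agent's uncertainty about the other agent's evidence. Bounded contagion controls the effect of one rare observation, but not of many acting together. A bound on the correlation controls conditional means, but not conditional variances. We combine the two into a version of Chebyshev's inequality that holds with common belief, with constants that do not depend on the sample size.

The argument works on any finite network, provided that iterated expectations along the network converge geometrically, a property that we call \emph{mixing}. Under mixing, bounded contagion is necessary and sufficient for individual learning always to imply network common learning. With three or more agents, we assume mixing and do not show that it is necessary.

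\medskip

The results show that the size of the signal space is not what matters. Common learning holds for every signal distribution with a square-integrable density relative to the product of its marginals. It also holds for some distributions under which arbitrarily rare signals remain strongly correlated. And it can fail even though, conditional on a public signal, each agent observes a single bit.

\subsection{Related literature}

The closest work is \citet{cems}. They prove common learning for finite signals and for conditionally independent signals, and we recover both results for two agents. Their proof treats the conditional expectation of one agent's signal frequencies, given the other's, as a contracting Markov operator. We keep this idea, but apply it to the iterated expectations of a few chosen statistics. \citet*{fii} determine the speed of common learning with finite signals. Their rates are exponential, and much sharper in that case than our general bound. Other work shows how common learning can be disrupted by communication \citep{steiner} or by dependence over time \citep*{cems13}, and \citet{awaya} show that more correlated signals can make beliefs less common. We are not aware of an earlier necessary and sufficient condition for general signal spaces.

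Common belief is due to \citet{monderer}. We use the network version of \citet{rtz}, together with their method of constructing self-sustaining events. In their model each agent has one signal and observes those within a growing radius of an infinite network. Ours has a fixed finite network and a growing sample, so we do not address their questions about network geometry.

The infection procedure goes back to \citet*{mrs}. For two agents and $\delta>1/2$, contagion is bounded under every distribution. This is in essence the critical path theorem of \citet{kajii}; see also \citet{oyama}. Bounded contagion asks that their inequality hold at every threshold. Maximal correlation is a classical measure of dependence \citep{renyi,witsenhausen}. The convergence of iterated expectations is studied by \citet{samet}, and on networks by \citet{golub}.

\section{Model}

A finite set $N$ of $n\geq2$ agents is connected by an undirected, connected graph $G$ of maximal degree $d$. We write $i\sim j$ if $i$ and $j$ are neighbors. The state is drawn from a finite set $\Theta$ according to a full support prior. It contains a distinguished state $H$ and at least one other.

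In period $s=1,2,\ldots$, agent $i$ observes a signal $x_{i,s}$ in a standard Borel space $X_i$. The profiles $x_s=(x_{i,s})_{i\in N}$ are independent across periods given the state. In state $H$, each has distribution $\pi$, whose marginals $\pi_i$ are not point masses. In a state $\theta\neq H$, the profile $x_s$ has an arbitrary distribution $\nu^\theta_s$. We call $\Theta$, the prior and the distributions $\nu_s^\theta$ an \emph{environment} for $\pi$. It is \emph{stationary} if $\nu_s^\theta$ does not depend on $s$. Agent $i$'s information at time $t$ is $I_i^t=(x_{i,1},\ldots,x_{i,t})$. We write $\Pr_H$ for probability conditional on $H$, and identify events that differ by a null set.

State $H$ is \emph{individually learned} if $\Pr(H\mid I_i^t)\to1$ in $\Pr_H$-probability for every $i$. To quantify this, let $\varphi^\theta_{i,s}$ be the density, with respect to $\pi_i$, of the absolutely continuous part of the $i$th marginal of $\nu^\theta_s$. Put
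\[
\LR^\theta_{i,t}=\prod_{s\leq t}\varphi^\theta_{i,s}(x_{i,s}),\qquad
\Lambda^\theta_{i,t}=-\log\E_H\sqrt{\LR^\theta_{i,t}},\qquad
\Lambda_t=\min_{i\in N,\ \theta\neq H}\Lambda^\theta_{i,t}.
\]
Thus $\Lambda_t$ measures the evidence of the least informed agent against the hardest alternative. Since $\E_H\LR^\theta_{i,t}\leq1$, the square roots are uniformly integrable, and so $H$ is individually learned if and only if $\Lambda_t\to\infty$ \citep[cf.][]{kakutani}. In a stationary environment $\Lambda_t=t\Lambda_1$.

\subsection{Network $q$-belief and Common Learning}

Let $\cB^q_{i,t}(F)$ be the event $\{\Pr(F\mid I_i^t)\geq q\}$. Following \citet{rtz}, let $C^{q,0}_{i,t}$ be the whole sample space, and define
\[
C^{q,m+1}_{i,t}=\cB^q_{i,t}\Big(H\cap\bigcap_{j\sim i}C^{q,m}_{j,t}\Big),\qquad C^q_{i,t}=\bigcap_{m\geq0}C^{q,m}_{i,t}.
\]
On $C^q_{i,t}$, agent $i$ has \emph{network $q$-belief} in $H$. We use two of their observations. First, by conditional monotone convergence,
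\begin{equation}\label{eq:fixed}
C^q_{i,t}=\cB^q_{i,t}\Big(H\cap\bigcap_{j\sim i}C^q_{j,t}\Big).
\end{equation}
Second, call a family of events \emph{self-sustaining} if $Y_i\subseteq\cB^q_{i,t}(H\cap\bigcap_{j\sim i}Y_j)$ for all $i$. By induction on $m$, such a family satisfies $Y_i\subseteq C^q_{i,t}$.

These events describe a coordination game played at time $t$. A safe action pays $0$. A risky action pays $1-q$ if the state is $H$ and all of one's neighbors take it, and $-q$ otherwise. Taking the risky action exactly on $C^q_{i,t}$ is an equilibrium, and no equilibrium takes it elsewhere.

\begin{definition}
State $H$ is \emph{commonly learned} if $\Pr_H(C^q_{i,t})\to1$ as $t\to\infty$, for every agent $i$ and every $q\in(0,1)$.
\end{definition}

For two agents this is the notion of \citet{cems}.\footnote{The event $C^q_{1,t}\cap C^q_{2,t}$ is $q$-evident and implies that both agents $q$-believe $H$, so on it $H$ is common $q$-belief. Conversely, if $F$ is the event that $H$ is common $q$-belief, then the events $\cB^q_{i,t}(F)\cap\cB^q_{i,t}(H)$ contain $F$ and are self-sustaining at level $2q-1$.}

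\subsection{Contagion and Correlation}

The next two definitions involve only $\pi$. For a family $A=(A_i)_{i\in N}$ of measurable sets $A_i\subseteq X_i$, let $|A|=\sum_i\pi_i(A_i)$. The family is \emph{$\delta$-closed} if, for all $i\sim j$,
\[
\pi(x_j\in A_j\mid x_i)\leq\delta\quad\text{for almost every }x_i\notin A_i.
\]
An increasing union of $\delta$-closed families is $\delta$-closed. Every family $A$ lies in a smallest $\delta$-closed family $[A]_\delta$, its \emph{$\delta$-closure}. This is the union of the families $A^0=A$ and
\begin{equation}\label{eq:closure}
A_i^{m+1}=A_i\cup\{x_i:\pi(x_j\in A_j^m\mid x_i)>\delta\text{ for some }j\sim i\}.
\end{equation}

\begin{definition}
The distribution $\pi$ has \emph{bounded contagion} if for every $\delta>0$ there is a $K\geq1$ such that $|[A]_\delta|\leq K|A|$ for every family $A$.
\end{definition}

Call an event in $\prod_iX_i$ \emph{public} if, for every $i$, it agrees $\pi$-almost surely with an event determined by $x_i$. Let $P_0$ be conditional expectation under $\pi$ given the public events, and let $P_i$ be conditional expectation given $x_i$. These are orthogonal projections in $L^2(\pi)$, and $P_iP_0=P_0P_i=P_0$.

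\begin{definition}
The \emph{maximal correlation} of $\pi$, given public information, is
\[
\rho=\max_{i\sim j}\ \sup\big\{\|P_ig-P_0g\|_2:\ g\in L^2(\pi_j),\ \|g\|_2\leq1\big\}.
\]
\end{definition}

Equivalently, $\rho$ is the supremum of the correlations between statistics of two neighbors' signals, over statistics that have mean zero given public information.

\section{Common Learning under Mixing and Bounded Contagion}

This section gives our sufficient condition. A \emph{walk} of length $|w|=m$ is a sequence $w=(i_0,\ldots,i_m)$ of successive neighbors. Let $W_m(i)$ be the set of walks of length $m$ that start at $i$. For a profile $g=(g_i)_{i\in N}$ with $g_i\in L^2(\pi_i)$, put
\[
P_wg=P_{i_0}P_{i_1}\cdots P_{i_{m-1}}g_{i_m},\qquad P^\circ_wg=P_wg-P_0g_{i_m}.
\]
So $P_wg$ is $i_0$'s expectation of $i_1$'s expectation, and so on, of $g_{i_m}$. When $m=0$ it is $g_{i_0}$.

\begin{definition}
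The distribution $\pi$ is \emph{mixing} on $G$ if there are $c_1>0$ and $\kappa_0\in(0,1)$ such that for all $m\geq0$ and all profiles $g$,
\[
\sum_{i\in N}\E_\pi\Big[\max_{w\in W_m(i)}(P^\circ_wg)^2\Big]\leq c_1^2\kappa_0^{2m}\sum_{i\in N}\E_\pi[g_i^2].
\]
\end{definition}

We say that $\pi$ is \emph{compact} if $P_i\colon L^2(\pi_j)\to L^2(\pi_i)$ is a compact operator whenever $i\sim j$.

\begin{proposition}\label{prop:criteria}
\begin{enumerate}
\item[(a)] If $d\rho^2<1$, then $\pi$ is mixing. In particular, with two agents, $\rho<1$ implies mixing.
\item[(b)] If $\pi$ is compact, then it has bounded contagion. If, in addition, every event that is determined by the signal of each of two neighbors is public, then $\rho<1$ and $\pi$ is mixing.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:positive}
Suppose that $\pi$ is mixing on $G$ and has bounded contagion. For every $q\in(0,1)$ there is a constant $c$, depending only on $q$, $G$, $\pi$ and the prior, such that in every environment for $\pi$, for all $i$ and $t$,
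\[
\Pr_H(C^q_{i,t})\geq1-\frac{c}{\Lambda_t}.
\]
In particular, if $H$ is individually learned then it is commonly learned.
\end{theorem}

The proof is in the appendix. To see the idea, think of climbing the belief hierarchy as a process. We start from one agent's sample, pass to a neighbor, redraw each of the $t$ signals from its conditional distribution, and repeat. At each step a skeptic may restrict the draw to any event of probability more than $1-q$. We must prevent him from reaching a sample that favors another state.

We bound the log-likelihood ratio by a sum of independent statistics, and require all the iterated expectations of this sum to be close to their public values. By mixing, each step contracts the deviations. This leaves room for the fresh noise, as long as its conditional variance is bounded. The conditional variance is itself a sum over periods, so we control it by the same constraint, through a fixed point argument.

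This works only if we forbid the rare signals at which the statistics are very large. By bounded contagion, the forbidden set can be made $\delta$-closed at little cost. Each single observation then has probability at most $\delta$ of becoming forbidden at the next step. But there are $t$ observations, and the skeptic might gather many of them close to the forbidden set. The last constraint prevents this. It bounds a product over periods, which grows exponentially in the number of such observations, while the skeptic gains only a constant factor per step. The resulting bound on their effective number does not depend on $\delta$, which allows us to choose $\delta$ afterwards.

A pair of signals whose density relative to the product of its marginals is square-integrable defines a Hilbert--Schmidt operator, which is compact. For two agents the additional hypothesis in Proposition~\ref{prop:criteria}(b) holds by definition. We thus obtain the following.

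\begin{corollary}\label{cor:density}
With two agents, suppose that $\pi$ has a square-integrable density with respect to $\pi_1\otimes\pi_2$. Then in every environment, individual learning of $H$ implies common learning of $H$.
\end{corollary}

This covers finite signals, conditionally independent signals and nonsingular Gaussian vectors. Nothing is assumed about the other states.

\section{Coordination Failure under Contagion or Nearly Public Information}

We now show that each of the two obstructions leads to failure, already with two states.

\begin{theorem}\label{thm:negative}
Suppose that $\pi$ does not have bounded contagion, or that $n=2$ and $\rho=1$. Then there is a $q<1$ for which both of the following hold, with two equally likely states.
\begin{enumerate}
\item[(a)] In some environment for $\pi$, state $H$ is individually learned and yet $\liminf_t\Pr_H(C^q_{i,t})=0$ for some agent $i$.
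\item[(b)] For every $R>0$ there are a stationary environment for $\pi$, a time $t$ and an agent $i$ such that $\Lambda_t\geq R$ and $\Pr_H(C^q_{i,t})\leq1/R$.
\end{enumerate}
If $n=2$ and $\rho=1$, this holds for every $q>1/2$.
\end{theorem}

Suppose first that a set $A$ infects a much more likely set $D$. Choose $t$ so that a sample probably contains a signal in $D$ but none in $A$, and let signals in $A$ be strong evidence against $H$. Everyone then learns the state, but a single signal in $D$ suffices to destroy network $q$-belief.

Suppose next that $\rho=1$. For small $\eta$, there is a statistic of unit variance whose iterated expectations lose a fraction of about $\eta$ of their variance at each step. In a large sample, the corresponding normalized sum receives nearly Gaussian noise of size about $\sqrt\eta$ per step. With probability close to one half, this noise pushes toward the other state. The shifts persist for about $1/\eta$ steps, and so add up to about $1/\sqrt\eta$ standard deviations. For small $\eta$, this overturns the evidence.

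\section{A Characterization}

Theorems~\ref{thm:positive} and~\ref{thm:negative} and Proposition~\ref{prop:criteria}(a) together give our main result.

\begin{theorem}\label{thm:characterization}
With two agents and arbitrary signal spaces, the following are equivalent.
\begin{enumerate}
\item[(i)] The distribution $\pi$ has bounded contagion, and $\rho<1$.
\item[(ii)] In every environment for $\pi$, individual learning of $H$ implies common learning of $H$.
\item[(iii)] For all $q\in(0,1)$ and $\eps>0$ there is an $R$ such that, in every stationary environment for $\pi$ with two equally likely states, $\Lambda_t\geq R$ implies $\Pr_H(C^q_{i,t})\geq1-\eps$ for all $i$.
\end{enumerate}
On any finite network on which $\pi$ is mixing, (ii) and (iii) are each equivalent to bounded contagion.
\end{theorem}

Statement (iii) shows that the characterization does not rest on time-varying signals. The same two conditions arise among stationary environments, if we ask that precise enough first-order beliefs guarantee common belief. We illustrate the theorem with three examples, each with two agents.

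\paragraph{A possibly shared source.} Each agent's signal is uniform on $[0,1]$. With probability $\alpha\in(0,1)$ the two signals are identical, and otherwise they are independent. Here $\rho=\alpha$. Given $A$, let $D=A_1\cup A_2$. The family $(D,D)$ is $\delta$-closed when $D$ has measure at most $\delta$, so contagion is bounded with $K=2/\delta$ for $\delta<1$. Hence (ii) holds, although an agent with an arbitrarily rare signal expects it to be shared with probability $\alpha$.

\paragraph{Nearly public bits.} Both agents see a number $k\geq2$, drawn with probability $2^{1-k}$. Each also privately sees a fair bit, and the two bits differ with probability $1/k$. Infection never changes $k$, so contagion is bounded with $K=4$. But $\rho=\sup_k(1-2/k)=1$, and (ii) fails.

\paragraph{Electronic mail games.} A number $k\geq0$ is drawn with probability $\omega_k$, where $\omega_0\geq\omega_1\geq\cdots>0$. Agent 1 sees $\lceil k/2\rceil$ and agent 2 sees $\lfloor k/2\rfloor$. Call $k\geq1$ a \emph{$\delta$-step} if $\omega_k\geq\delta\omega_{k-1}$.

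\begin{proposition}\label{prop:email}
An electronic mail game satisfies (i) if and only if, for every $\delta\in(0,1)$, the runs of consecutive $\delta$-steps have bounded length. If this holds for some $\delta\in(0,1)$, then $\rho<1$.
\end{proposition}

The geometric probabilities of \citet{rubinstein} therefore give $\rho<1$ and unbounded contagion. Together with the previous example, this shows that neither condition in (i) implies the other.

\section{Conclusion}

For two agents, whether individual learning always leads to common learning is decided by two properties of a single period's signals, whatever the signal spaces. The only obstructions are unbounded contagion and nearly public information.

Our characterization quantifies over the signal distributions in the other states. In one given environment the conditions are sufficient, but they need not be necessary, since the troublesome signals may be irrelevant to the state. We do not characterize common learning environment by environment. With three or more agents, we do not know what should replace mixing. It excludes networks in which two neighbors share a non-public signal exactly, as they do in \citet{rtz}.

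Finally, our proof uses the fact that log-likelihood ratios are sums over periods. Infinitely many states, or dependence over time in the other states, would require control of more general events. A first question in that direction is whether bounded contagion of $\pi$ implies bounded contagion of $\pi\otimes\pi$.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:positive}}

Fix $t$. In this subsection $\E$ denotes expectation given $H$. An \emph{array} is a collection $f=(f_{i,s})_{i\in N,\,s\leq t}$ with $f_{i,s}\in L^2(\pi_i)$. Write $f_s=(f_{i,s})_{i\in N}$. Any function indexed by $s$ is evaluated at the signals of period $s$. Put
\[
\|f\|^2=\sum_{i,s}\E f_{i,s}^2,\qquad \mu(f)=\sum_{i,s}\E f_{i,s},\qquad
S_w(f)=\sum_sP_wf_s,\qquad S^\circ_w(f)=\sum_sP^\circ_wf_s.
\]
We use the subscripts $i$ and $ij$ for the walks $(i)$ and $(i,j)$. If $w$ starts at a neighbor $j$ of $i$, then $iw$ is the walk that starts at $i$ and continues along $w$. Given $H$ and $I_i^t$, the signals $x_{j,s}$ are independent, with distributions $\pi(\,\cdot\mid x_{i,s})$. In particular,
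\begin{equation}\label{eq:tower}
\E[S^\circ_w(f)\mid I_i^t]=S^\circ_{iw}(f).
\end{equation}

The theorem will follow from the next lemma, which is the promised version of Chebyshev's inequality.

\begin{lemma}\label{lem:chebyshev}
Suppose that $\pi$ is mixing and has bounded contagion. For every $\gamma\in(0,1/2)$ there are constants $M$ and $c_2$ such that, for every $t$ and every array $f$, there are $I_i^t$-measurable events $Y_i$ with the following properties.
\begin{enumerate}
\item[(a)] $\Pr_H(Y_i^c)\leq c_2\|f\|^2$.
\item[(b)] On $Y_i$, $|S_i^\circ(f)|\leq M$.
\item[(c)] On $Y_i$, $\Pr_H(Y_j^c\mid I_i^t)\leq4\gamma$ for every $j\sim i$.
\end{enumerate}
\end{lemma}

We prove the lemma through four claims. We use Nemirovski's inequality \citep*[Section 2.2]{dvvw}: if $2\leq p<\infty$ and $\xi_s$ are independent, mean zero random vectors in $\ell^p$, with norm $|\cdot|$, then
\begin{equation}\label{eq:nemirovski}
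\E\Big|\sum_s\xi_s\Big|^2\leq(p-1)\sum_s\E|\xi_s|^2.
\end{equation}
If the means are not zero, the centered sum obeys the same bound with $4(p-1)$ in place of $p-1$.

Choose $\kappa<1$ and $p\geq2$ such that $d^{1/p}\kappa_0^{2/3}<\kappa$. For an array $f$, let
\[
\vec f_{i,s}=\big(\kappa^{-|w|}P^\circ_wf_s\big)_w,
\]
where $w$ ranges over all walks from $i$, and let $\cM f$ be the array of $\ell^p$ norms $|\vec f_{i,s}|$. The operator $\cM$ is subadditive but not monotone, so we need a maximal inequality. Its proof is a bracketing argument of the kind used for the Glivenko--Cantelli theorem.

\begin{claim}\label{clm:maximal}
There is a $c_0>0$, independent of $t$, such that $\|\cM f\|\leq c_0\|f\|$ for all arrays $f$, and
\[
\Big\|\max_{l\leq k}\cM u^l\Big\|\leq c_0\|u^k\|
\]
for all arrays $0\leq u^0\leq u^1\leq\cdots\leq u^k$.
\end{claim}

\begin{proof}
Let $R_mf$ be the array $\max_{w\in W_m(i)}|P^\circ_wf_s|$. Mixing gives $\|R_mf\|\leq c_1\kappa_0^m\|f\|$. Since $|W_m(i)|\leq d^m$,
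\begin{equation}\label{eq:levels}
\cM f\leq\sum_{m\geq0}\kappa^{-m}d^{m/p}R_mf,
\end{equation}
and the first bound follows.

For the second, add $u^{-1}=0$ to the sequence. The variables $z_s^l=\sum_jP_0u^l_{j,s}$ are public and nondecreasing in $l$. Let $z_s=z_s^k$, and fix an integer $T\geq1$. For $\tau=0,\ldots,T$, define arrays $\underline u^\tau$ and $\overline u^\tau$ as follows. In period $s$, the first equals $u^l$ for the smallest $l$ with $z_s^l\geq\tau z_s/T$. The second equals $u^l$ for the largest $l$ with $z_s^l\leq\tau z_s/T$. These indices are public, so selecting them commutes with $P_0$ and with every $P_w$. Both arrays lie between $0$ and $u^k$.

Given $l$, $s$ and the signals, take $\tau<T$ with $\tau z_s/T\leq z_s^l\leq(\tau+1)z_s/T$. Then $l$ lies between the indices selected for $\underline u^\tau$ and $\overline u^{\tau+1}$, and the values of $z_s^\cdot$ at all three indices lie in the same interval of length $z_s/T$. Hence, for every walk $w$,
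\[
P^\circ_w\underline u^\tau_s-z_s/T\leq P^\circ_wu^l_s\leq P^\circ_w\overline u^{\tau+1}_s+z_s/T.
\]
So $\max_lR_mu^l$ is at most $z/T$ plus the maximum of $R_m$ over $2T$ arrays, each of norm at most $\|u^k\|$. Viewed as an array, $z$ has norm at most $n\|u^k\|$. Therefore
\[
\Big\|\max_lR_mu^l\Big\|\leq\Big(\frac nT+\sqrt{2T}\,c_1\kappa_0^m\Big)\|u^k\|.
\]
Taking $T=\lceil\kappa_0^{-2m/3}\rceil$ bounds this by $(n+2c_1)\kappa_0^{2m/3}\|u^k\|$. Now sum over $m$ using \eqref{eq:levels}.
\end{proof}

We now choose the remaining constants, in the following order. None depends on $t$ or $f$.
\begin{itemize}
\item Let $a=1/(4c_0)$. Take $M>1/(1-\kappa)$ so large that
\begin{equation}\label{eq:M}
4p(M/a+1)\leq\gamma\big((1-\kappa)M-1\big)^2.
\end{equation}
\item Take $\delta>0$ with $4\delta\log(d/\gamma)\leq\gamma\log(1/\kappa)$. Let $K$ be the contagion constant for $\delta$. Put $K'=K(1+d/\delta)$ and $b=1/(K'+1)$.
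\item For $\lambda\geq1$, let $J$ be the least integer $J\geq2$ with $\kappa^JM/a\leq b/\lambda$, and let $\Gamma=8(d/\gamma)^J$. As $\lambda\to\infty$, the ratio $\log\Gamma/\log\lambda$ tends to $\log(d/\gamma)/\log(1/\kappa)$. We can therefore fix $\lambda$ so that
\begin{equation}\label{eq:lambda}
\frac{2\delta\log\Gamma}{\log(1+2\lambda\delta)}\leq\gamma.
\end{equation}
\end{itemize}

To a nonnegative array $V$ we associate four arrays $g,h,r,u$. Let $g=V\ind\{V>1\}$. For each period $s$, let $A_s$ be the family
\[
A_{i,s}=\{V_{i,s}>1\}\cup\{P_ig_{j,s}>\delta\text{ for some }j\sim i\},
\]
and let $h_s$ be the indicator of $[A_s]_\delta$. These are the forbidden signals. Finally, put
\[
r=g+h,\qquad u=\min(V^2,1)+b\,r.
\]
Since $g\leq V^2$, Markov's inequality gives $\sum_s|A_s|\leq(1+d/\delta)\|V\|^2$. Bounded contagion then gives $\mu(h)\leq K'\|V\|^2$. Thus $b\mu(r)\leq\|V\|^2$ and $b\|r\|\leq b(1+\sqrt{K'})\|V\|\leq\|V\|$. It follows that
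\begin{equation}\label{eq:u}
\mu(u)\leq2\|V\|^2,\qquad\|u\|\leq2\|V\|.
\end{equation}
All four arrays are nondecreasing in $V$. They are also continuous along increasing sequences, because the inequalities that define $g$ and $A_s$ are strict, and increasing unions of closed families are closed.

\begin{claim}\label{clm:fixed}
There is an array $V\geq0$ with $\|V\|\leq2c_0\|f\|$ whose associated array $u$ satisfies $V\geq\cM f+a\cM u$.
\end{claim}

\begin{proof}
Let $V^0=\cM f$. Given $V^k$, let $u^k$ be its associated array, and put
\[
V^{k+1}=\cM f+a\max_{l\leq k}\cM u^l.
\]
The $V^k$ are nondecreasing, and hence so are the $u^k$. By Claim~\ref{clm:maximal} and \eqref{eq:u}, $\|V^{k+1}\|\leq c_0\|f\|+\frac12\|V^k\|$. So $V^k$ increases to an array $V$ with $\|V\|\leq2c_0\|f\|$. The $u^k$ increase to the array $u$ associated with $V$, and thus converge to it in norm. As $|\cM u-\cM u^k|\leq\cM(u-u^k)$, also $\cM u^k\to\cM u$ in norm. Since $V\geq\cM f+a\cM u^k$ for every $k$, the claim follows.
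\end{proof}

Fix this $V$ and its associated arrays. Let $\xi_{i,s}$ be the concatenation of $\vec f_{i,s}$ and $a\vec u_{i,s}$, so that $|\xi_{i,s}|\leq V_{i,s}$, and let $Z_i=\sum_s\xi_{i,s}$. The coordinates of $Z_i$ are $\kappa^{-|w|}S^\circ_w(f)$ and $a\kappa^{-|w|}S^\circ_w(u)$. By \eqref{eq:tower}, for $j\sim i$ the coordinates of $\E[Z_j\mid I_i^t]$ are $\kappa$ times distinct coordinates of $Z_i$. Hence
\begin{equation}\label{eq:contraction}
\big|\E[Z_j\mid I_i^t]\big|\leq\kappa|Z_i|.
\end{equation}
Define also
\[
\Pi_w=\prod_{s\leq t}(1+\lambda P_wr_s),\qquad\Phi_i=\sum_{m=0}^{J-1}\ \sum_{w\in W_m(i)}\gamma^{-m}\Pi_w.
\]
Let $Y_i$ be the event that the following four conditions hold.
\begin{enumerate}
\item[(Y1)] $\sum_{k\in N}\sum_sP_0u_{k,s}\leq b/\lambda$.
\item[(Y2)] $h_{i,s}=0$ for all $s\leq t$.
\item[(Y3)] $|Z_i|\leq M$.
\item[(Y4)] $\Phi_i\leq\Gamma$.
\end{enumerate}
Part (b) of the lemma is immediate from (Y3). Conditions (Y1) and (Y3) also imply that on $Y_i$, for every walk $w$ from $i$,
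\begin{equation}\label{eq:Su}
S_w(u)\leq\kappa^{|w|}M/a+b/\lambda.
\end{equation}

\begin{claim}\label{clm:sustain}
On $Y_i$, $\Pr_H(Y_j^c\mid I_i^t)\leq4\gamma$ for every $j\sim i$.
\end{claim}

\begin{proof}
Condition on $H$ and on a value of $I_i^t$ in $Y_i$. Condition (Y1) is public, so it holds for $j$. We treat the others in turn.

\emph{Condition (Y2).} Each signal of $i$ lies outside $[A_s]_\delta$. Hence $P_ih_{j,s}\leq\delta$ and $P_ig_{j,s}\leq\delta$, and so $P_ir_{j,s}\leq2\delta$. By concavity,
\[
y\leq\frac{2\delta\log(1+\lambda y)}{\log(1+2\lambda\delta)}\qquad\text{for }0\leq y\leq2\delta.
\]
Apply this to $y=P_ir_{j,s}$ and sum over $s$. Since $\Pi_{ij}\leq\Phi_i\leq\Gamma$, the choice \eqref{eq:lambda} gives
\begin{equation}\label{eq:entry}
S_{ij}(r)\leq\gamma.
\end{equation}
By a union bound, (Y2) fails for $j$ with probability at most $S_{ij}(h)\leq\gamma$.

\emph{Condition (Y3).} Let $Z_j'=\sum_s\xi_{j,s}\ind\{V_{j,s}\leq1\}$. This equals $Z_j$ whenever (Y2) holds for $j$. By \eqref{eq:contraction} and \eqref{eq:entry},
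\[
\big|\E[Z_j'\mid I_i^t]\big|\leq\kappa M+S_{ij}(g)\leq\kappa M+1.
\]
The summands of $Z_j'$ are conditionally independent, and the squared norm of the $s$th is at most $\min(V_{j,s}^2,1)\leq u_{j,s}$. By \eqref{eq:nemirovski} and \eqref{eq:Su},
\[
\E\Big[\big|Z_j'-\E[Z_j'\mid I_i^t]\big|^2\ \Big|\ I_i^t\Big]\leq4p\,S_{ij}(u)\leq4p(M/a+1).
\]
By Chebyshev's inequality and \eqref{eq:M}, $|Z_j'|>M$ with probability at most $\gamma$.

\emph{Condition (Y4).} Conditional independence gives $\E[\Pi_w\mid I_i^t]=\Pi_{iw}$ for walks $w$ from $j$. Therefore
\[
\E[\Phi_j\mid I_i^t]\leq\gamma\Phi_i+(d/\gamma)^{J-1}\max_{w\in W_J(i)}\Pi_w.
\]
Recall that $br\leq u$. For $w\in W_J(i)$, \eqref{eq:Su} and the choice of $J$ give
\[
\Pi_w\leq\exp\big(\lambda S_w(r)\big)\leq\exp\big(\lambda S_w(u)/b\big)\leq e^2<8.
\]
So $\E[\Phi_j\mid I_i^t]\leq2\gamma\Gamma$. By Markov's inequality, (Y4) fails for $j$ with probability at most $2\gamma$.

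Adding the three bounds proves the claim.
\end{proof}

\begin{claim}\label{clm:likely}
There is a $c_2$, independent of $t$ and $f$, such that $\Pr_H(Y_i^c)\leq c_2\|f\|^2$.
\end{claim}

\begin{proof}
Condition (Y1) fails with probability at most $\lambda\mu(u)/b$, and (Y2) with probability at most $\mu(h)$. The $\xi_{i,s}$ are independent with mean zero, so by \eqref{eq:nemirovski} condition (Y3) fails with probability at most $p\|V\|^2/M^2$.

Since $\sum_{m<J}(d/\gamma)^m\leq(d/\gamma)^J$, a failure of (Y4) requires $\Pi_w>8$, and hence $\lambda S_w(r)>2$, for one of the walks from $i$ of length less than $J$. There are boundedly many of these. For each, the probability is at most $\lambda\mu(r)/2$.

Each of these bounds is at most a constant times $\|V\|^2\leq4c_0^2\|f\|^2$.
\end{proof}

This proves Lemma~\ref{lem:chebyshev}. We now apply it to likelihood ratios. Fix $q$, choose $\gamma$ with $4\gamma d|\Theta|\leq(1-q)/2$, and let $M$ be given by the lemma. By enlarging $c$, we may assume that $\Lambda_t$ is so large that $e^{-\Lambda_t}/\Pr(H)\leq(1-q)/2$.

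Fix $\theta\neq H$ and an agent $i$ with $\Lambda^\theta_{i,t}<\infty$. Put
\[
\beta_{i,s}=-\log\E\sqrt{\varphi^\theta_{i,s}},\qquad y_{i,s}=e^{\beta_{i,s}/2}\big(\varphi^\theta_{i,s}\big)^{1/4},
\]
so that $\sum_s\beta_{i,s}=\Lambda^\theta_{i,t}$. Dropping indices, $\E y^2=1$ and $\E y^4\leq e^{2\beta}$. H\"older's inequality gives $1=\E y^2\leq(\E y)^{2/3}(\E y^4)^{1/3}$, and hence
\[
\operatorname{Var}y\leq1-e^{-2\beta}\leq2\beta.
\]
Moreover, since $\log y\leq y-1$ and $\E y\leq1$,
\[
\log\varphi=4\log y-2\beta\leq4(y-\E y)-2\beta.
\]
Define $f_{i,s}=8M(y_{i,s}-\E y_{i,s})/\Lambda^\theta_{i,t}$. Summing the last display over $s$ shows that
\begin{equation}\label{eq:LR}
S_i(f)\leq2M\quad\Longrightarrow\quad\LR^\theta_{i,t}\leq e^{-\Lambda_t}.
\end{equation}
If $\Lambda^\theta_{i,t}=\infty$, then $\LR^\theta_{i,t}=0$ almost surely. In that case we set $f_{i,s}=0$, and \eqref{eq:LR} still holds. The resulting array satisfies $\|f\|^2\leq128nM^2/\Lambda_t$.

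Let $Y_i^\theta$ be the event given by the lemma for this array, intersected with the public event that $\sum_sP_0f_{k,s}\leq M$ for every agent $k$. By Chebyshev's inequality, the public event fails with probability at most $\|f\|^2/M^2$. Being public, it does not affect property (c). On $Y_i^\theta$ we have $S_i(f)\leq2M$.

Let $Y_i=\bigcap_{\theta\neq H}Y_i^\theta$, and discard from it the $I_i^t$-measurable $\Pr_H$-null set on which Bayes' formula or any of the preceding inequalities fails. On $Y_i$, \eqref{eq:LR} and property (c) give
\[
\Pr(H\mid I_i^t)\geq1-\frac{e^{-\Lambda_t}}{\Pr(H)}\geq\frac{1+q}2,\qquad
\Pr_H\Big(\bigcap_{j\sim i}Y_j\ \Big|\ I_i^t\Big)\geq1-4\gamma d|\Theta|\geq\frac{1+q}2.
\]
The product of these probabilities is at least $q$. So the family $(Y_i)$ is self-sustaining, and $Y_i\subseteq C^q_{i,t}$. By property (a), $\Pr_H(Y_i^c)\leq c/\Lambda_t$ for a suitable constant $c$. This completes the proof of Theorem~\ref{thm:positive}.\qed

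\subsection{Proof of Theorem~\ref{thm:negative}}

Closures make sense for the $t$-period distribution $\pi^t$ just as for $\pi$. By independence, if a family depends only on a block of periods, then so does its closure, which can be computed within that block. We identify a set of types of one agent with the family that is empty for all other agents.

\begin{lemma}\label{lem:infection}
Under the hypothesis of Theorem~\ref{thm:negative}, there is a $\delta\in(0,1)$ with the following property. For every $R\geq2$ there are an integer $t\geq R$, an agent $k$ and a probability density $\varphi$ with respect to $\pi_k$, bounded away from zero, such that
\begin{enumerate}
\item[(a)] $-t\log\E_\pi\sqrt\varphi\geq R$, and
\item[(b)] under $\pi^t$, the $\delta$-closure of $\{\prod_{s\leq t}\varphi(x_{k,s})\geq R\}$ has probability at least $1-1/R$ for some agent.
\end{enumerate}
If $n=2$ and $\rho=1$, then every $\delta\in(0,1/2)$ has this property.
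\end{lemma}

\begin{proof}
\emph{Unbounded contagion.} Suppose that no $K$ works for some $\delta_0$, and let $\delta=\delta_0/n$. A union of $n$ families that are $\delta$-closed is $\delta_0$-closed. So the $\delta_0$-closure of a family lies in the union of the $\delta$-closures of its $n$ components. Hence contagion at level $\delta$ is unbounded even from the types of a single agent.

Let $m=16R$. Null sets have null closures, so there are agents $k,i$ and a set $A\subseteq X_k$ such that, with $D=[A]_\delta$,
\[
\alpha:=\pi_k(A)>0,\qquad\beta:=\pi_i(D_i)\geq4Re^m\alpha.
\]
Put $t=\lceil m/\beta\rceil$ and $v=m/(2t)$. Then $t\geq m$ and $\beta/4\leq v\leq1/2$. Let $\varphi$ equal $v/\alpha$ on $A$ and $(1-v)/(1-\alpha)$ elsewhere. Since $\alpha\leq v/4$,
\[
-\log\E_\pi\sqrt\varphi\geq\tfrac12\E_\pi(\sqrt\varphi-1)^2\geq\tfrac12(\sqrt v-\sqrt\alpha)^2\geq v/8.
\]
As $tv/8=R$, this gives (a).

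On $A$ we have $\varphi\geq Re^m$, and everywhere $\varphi\geq1-v\geq e^{-m/t}$. So $\prod_s\varphi(x_{k,s})\geq R$ as soon as one signal of $k$ lies in $A$. The closure in (b) therefore contains $\{x_{i,s}\in D_i\}$ for each $s$. The union of these events has probability at least $1-e^{-t\beta}\geq1-1/R$.

\emph{Two agents and $\rho=1$.} Fix $\delta<1/2$. Choose $\zeta>0$ such that a standard normal variable exceeds $\zeta$ with probability greater than $\delta$. Put $m=4\sqrt R$ and $z=(\log R+2m^2)/m$.

Consider the operator $Q=P_1P_2$ on $\{f\in L^2(\pi_1):P_0f=0\}$. It is self-adjoint and positive, with norm $\rho^2=1$. If $Qf=f$ then $P_2f=f$, so $f$ is public and hence zero. Thus $1$ is in the spectrum but is not an eigenvalue. It follows that for arbitrarily small $\eta>0$, the spectral subspace of $Q$ for $[1-2\eta,1-\eta]$ contains a unit vector $f_0$.

Let $f_1=P_2f_0$, $f_2=P_1f_1$, and so on alternately. Then $\|f_l\|_2^2=\langle Q^lf_0,f_0\rangle$, and
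\[
\sigma_l^2:=\|f_{l-1}-f_l\|_2^2=\langle Q^{l-1}(1-Q)f_0,f_0\rangle\geq\eta(1-2\eta)^{l-1}.
\]
Hence $\sum_{l\geq1}\sigma_l\geq1/(2\sqrt\eta)$. Choose $\eta$, and then a finite $T$, so that
\begin{equation}\label{eq:shift}
\zeta\sum_{l=1}^T\sigma_l>z+\sqrt{2R}.
\end{equation}
The $\sigma_l$ depend continuously on $f_0$. We may therefore replace $f_0$ by a bounded function of mean zero and variance one, while keeping \eqref{eq:shift} and $\sigma_1,\ldots,\sigma_T>0$.

Let $k=1$ and $\varphi=1+mf_0/\sqrt t$, where $t$ is large. Then $-t\log\E_\pi\sqrt\varphi\to m^2/8=2R$, which gives (a).

For (b), let $U_l=t^{-1/2}\sum_sf_l(x_s)$. This is known to agent $1$ for even $l$ and to agent $2$ for odd $l$. Denote the information of that agent by $I_{(l)}$. Define
\[
G_0=\Big\{\frac1t\sum_sf_0(x_s)^2\leq2\Big\},\qquad
G_l=\Big\{\Pr_H\big(G_{l-1}\cap\{U_{l-1}-U_l\geq\zeta\sigma_l\}\ \big|\ I_{(l)}\big)>\delta\Big\}.
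\]
We claim that $\Pr_H(G_l)\to1$ as $t\to\infty$, for each $l\leq T$. For $l=0$ this is the law of large numbers. For $l\geq1$, conditionally on $I_{(l)}$, the difference $U_{l-1}-U_l$ is a sum of independent, mean zero terms of size $O(t^{-1/2})$. Its conditional variance tends to $\sigma_l^2$ in probability, again by the law of large numbers. By the Berry--Esseen theorem, the conditional probability that it is at least $\zeta\sigma_l$ converges in probability to a number greater than $\delta$. By induction, $\Pr_H(G_{l-1}\mid I_{(l)})\to1$ in probability. The claim follows.

Now let $F_l=G_l\cap\{U_l\geq z-\zeta(\sigma_1+\cdots+\sigma_l)\}$. Since $\log(1+y)\geq y-y^2$ for $|y|\leq1/2$, on $F_0$ we have
\[
\sum_s\log\varphi(x_{1,s})\geq mz-2m^2=\log R.
\]
On $F_l$, the conditional probability of $F_{l-1}$ given $I_{(l)}$ exceeds $\delta$. By induction, $F_T$ lies in the closure in (b). As $U_T$ has mean zero and variance at most one, \eqref{eq:shift} gives $\Pr_H(F_T)\geq\Pr_H(G_T)-1/(2R)$. This is at least $1-1/R$ for large $t$.
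\end{proof}

We now prove the theorem, with $q=1-\delta$ and $\Theta=\{H,L\}$. By \eqref{eq:fixed}, in any environment the complements of the events $C^q_{i,t}$ form a $\delta$-closed family under $\pi^t$. They contain all types who assign probability less than $q$ to $H$. Hence they contain the $\delta$-closure of any set of such types. In particular, they contain the closure of any set on which an agent's likelihood ratio exceeds $1/q$.

For each agent $i$, fix a nonconstant density $\varphi_i^*$ with respect to $\pi_i$ that is bounded away from zero. Given $R$, take $t$, $k$ and $\varphi$ from Lemma~\ref{lem:infection}. Let $\nu_R$ be the product distribution in which agent $k$'s signal has density $\varphi$, and every other agent $i$'s signal has density $\varphi_i^*$. Over $t$ periods of $\nu_R$, each agent's $\Lambda^L_{i,\cdot}$ increases by at least $\eps_0R$, where $\eps_0>0$ depends only on the $\varphi_i^*$.

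For (b), use $\nu_R$ in state $L$ in every period. If $R>1/q$, then $\Pr_H(C^q_{i,t})\leq1/R$ for some $i$, while $\Lambda_t\geq\eps_0R$. Since $R$ is arbitrary, (b) follows.

For (a), divide time into consecutive blocks. In block $l$, use $\nu_{R_l}$ in state $L$ for the number of periods given by the lemma. The likelihood ratios accumulated before block $l$ are bounded below by a positive constant. Choose $R_l\geq l+1$ so large that its product with this constant exceeds $1/q$. At the end $t$ of block $l$, some agent then has $\Pr_H(C^q_{i,t})\leq1/R_l$, and one agent does so for infinitely many $l$. Yet $\Lambda_t\to\infty$, so $H$ is individually learned.\qed

\subsection{Proof of Proposition~\ref{prop:criteria}}

For a directed edge $e=(i,j)$, let $T_e=P_i-P_0\colon L^2(\pi_j)\to L^2(\pi_i)$, so that $\|T_e\|\leq\rho$. A walk $w$ with edges $e_1,\ldots,e_m$, where $m\geq1$, satisfies $P^\circ_wg=T_{e_1}\cdots T_{e_m}g_{i_m}$. Bounding the maximum of the squares over the at most $d^m$ walks from an agent by their sum proves (a).

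Suppose that $\pi$ is compact, and fix $\delta$. As $\pi_j(D)\to0$, the functions $\ind_D/\sqrt{\pi_j(D)}$ tend weakly to zero. So there is an $\eps>0$ such that $\|P_i\ind_D\|_2^2\leq\delta^2\pi_j(D)/(2d)$ whenever $i\sim j$ and $\pi_j(D)\leq\eps$. By Chebyshev's inequality, the iteration \eqref{eq:closure} satisfies $|A^{m+1}|\leq|A|+|A^m|/2$ as long as $|A^m|\leq\eps$. Thus $|[A]_\delta|\leq2|A|$ if $|A|\leq\eps/2$. Otherwise $|[A]_\delta|\leq n\leq(2n/\eps)|A|$. Hence contagion is bounded.

Each $T_e=(1-P_0)P_i$ is compact, and so attains its norm. If this norm were one, some nonzero $g\in L^2(\pi_j)$ would satisfy $P_0g=0$ and $P_ig=g$. Under the additional hypothesis such a $g$ is public, which is a contradiction. So $\rho<1$.

Fix $\eta>0$ with $\eta\sqrt d<1$. Write $T_e=F_e+U_e$, where $\|U_e\|\leq\eta$ and $F_e=\sum_l\langle\,\cdot\,,\alpha_{e,l}\rangle\beta_{e,l}$ is a finite sum with $\|\alpha_{e,l}\|_2\leq1$. Then
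\[
T_{e_1}\cdots T_{e_m}=U_{e_1}\cdots U_{e_m}+\sum_{k=1}^mU_{e_1}\cdots U_{e_{k-1}}F_{e_k}T_{e_{k+1}}\cdots T_{e_m}.
\]
Normalize $\sum_i\|g_i\|_2^2=1$. Applied to $g_{i_m}$, the $k$th term of the sum is bounded pointwise by
\[
\rho^{m-k}\sum_l|U_{e_1}\cdots U_{e_{k-1}}\beta_{e_k,l}|,
\]
which depends only on the first $k$ edges. Its maximum over walks therefore has $L^2$ norm $O(\rho^{m-k}(\eta\sqrt d)^k)$. The maximum of the leading term has norm at most $(\eta\sqrt d)^m$. The total is $O\big((m+1)\max(\rho,\eta\sqrt d)^m\big)$, and so $\pi$ is mixing.\qed

\subsection{Proof of Proposition~\ref{prop:email}}

The types are the sets $\tau_k=\{k-1,k\}$ for $k\geq0$, which belong alternately to the two agents. With $\omega_{-1}=0$, type $\tau_k$ has probability $\omega_{k-1}+\omega_k$. It assigns probability $\omega_k/(\omega_{k-1}+\omega_k)$ to $\tau_{k+1}$, and the rest to $\tau_{k-1}$.

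Suppose that $k-T+1,\ldots,k$ are all $\delta$-steps. Then the $(\delta/2)$-closure of $\tau_{k+1}$ contains $\tau_{k-T+1},\ldots,\tau_k$, each of which is at least as likely as $\tau_{k+1}$. So unbounded runs imply unbounded contagion.

Suppose that for some $\delta\in(0,1)$ the runs are bounded. Then there is a $\vartheta<1$ such that $\omega_l=O(\vartheta^{l-k}\omega_k)$, uniformly in $l\geq k$. Let $g_1,g_2$ be statistics of the two agents with mean zero and variance one, regarded as a single function $g$ on types. Put $\Delta_k=g(\tau_{k+1})-g(\tau_k)$. By the Cauchy--Schwarz inequality,
\[
\big(g(\tau_l)-g(\tau_0)\big)^2=O\Big(\sum_{k<l}\vartheta^{-(l-k)/2}\Delta_k^2\Big).
\]
Multiply by the probability of $\tau_l$ and sum over $l$. The left side becomes at least $2$. The right side becomes $O(\sum_k\omega_k\Delta_k^2)=O(2-2\E_\pi[g_1g_2])$. So the correlation is bounded away from one, and $\rho<1$.

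Finally, suppose that the runs are bounded for every $\delta$. Fix $\delta\in(0,1)$, and let $T$ bound the runs of $\delta$-steps. Let $\tau_k$ be the lowest type in a nonempty family $A$. If $k\leq T+1$, then $|A|\geq\omega_{T+1}$, and $|[A]_\delta|\leq2|A|/\omega_{T+1}$. Otherwise, let $l\geq k-T-1\geq1$ be the largest index below $k$ that is not a $\delta$-step. The family $\{\tau_j:j>l\}$ is $\delta$-closed and contains $A$. Its size is $O(\omega_l)$, and $\omega_l\leq\delta^{-T}\omega_{k-1}\leq\delta^{-T}|A|$. So contagion is bounded.\qed

\end{document}
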